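\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TQ}{T_{\rm QED}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\title{Uniqueness of the Energy-Momentum Tensor of the Extended Theory
of Weak Gravity and Spinor Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of weak gravity and spinor quantum mechanics, once extended by
the Maxwell Lagrangian, is known to be a flat spacetime theory whose
gravitational source is the symmetric energy-momentum tensor of
electrodynamics. We determine all sources that are possible. For this
purpose we classify the generalized symmetries and the local conserved
currents of the coupled Maxwell--Dirac equations in an arbitrary prescribed
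gravitational field. We assume no bound on the number of derivatives, no
polynomial form and no gauge invariance. Up to trivial currents, only the
energy-momentum currents of Killing vectors are conserved. For zero mass,
conformal Killing vectors and the axial current are added. On flat spacetime
it follows that every Poincar\'e covariant, symmetric and conserved local
tensor is a multiple of the known one plus a double divergence, which
couples only to the linearized Riemann tensor. The sources without this
covariance are classified as well. In the non-extended theory, no symmetric
local tensor has the canonical four-divergence for all potentials of a given
field, and no translation invariant source carries four-momentum.
\end{abstract}

\section{Introduction}

A weak gravitational field can be described as a tensor field $h_{\mu\nu}$
on flat spacetime, provided that its source is symmetric and
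conserved~\cite{Feynman,Deser}. Adler, Chen and Varani~\cite{Adler} derived
such a coupling for a Dirac field in an external electromagnetic potential
from general covariance. We call their model the non-extended theory.
Jav\r{u}rek~\cite{Javurek} observed that its symmetric tensor does not have
the four-divergence of the canonical tensor, while the tensor given by the
second Noether theorem is not symmetric. He added the Maxwell Lagrangian and
showed that in this extended theory $h_{\mu\nu}$ couples to the symmetric
tensor $\TQ^{\mu\nu}$ of quantum electrodynamics. His analysis concerns
particular tensors. It does not decide whether some other tensor would
repair the non-extended theory, or whether the extended theory has other
sources.

The tensor $\TQ^{\mu\nu}$ has been derived in many
ways~\cite{Belinfante,Freese,Iosifidis}. Forger and R\"omer~\cite{Forger}
gave a principle that fixes the improvement of the canonical tensor in first
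order Lagrangian theories. These constructions start from the known
spacetime symmetries, so they cannot exclude conserved tensors of a
different origin. Couplings of $h_{\mu\nu}$ to a free Dirac field and to a
free vector field have been classified under Poincar\'e invariance and a
restriction on the number of derivatives~\cite{Bizdadea1,Bizdadea2}. The
general theory of local BRST cohomology~\cite{BBH} needs no such
restriction, but it takes the gauge invariant conserved currents of a model
as an input that must be found separately.

Complete lists of currents or symmetries are known for some related
equations. Free Maxwell and Weyl fields have infinitely many conserved
currents, which were classified by Anco and Pohjanpelto~\cite{AP1,AP2}.
Generalized symmetries were classified for the vacuum Einstein equations by
Anderson and Torre~\cite{AT}, and for the pure Yang--Mills equations on flat
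spacetime by Torre~\cite{Torre} and Pohjanpelto~\cite{Pohjanpelto}. The
Coleman--Mandula theorem~\cite{CM} suggests the answer for interacting
fields, but it rests on hypotheses about a scattering matrix and does not
classify local currents of classical equations. We are not aware of a
classification for the coupled Maxwell--Dirac system.

In this paper we give that classification, for any prescribed metric, and
use it to find all sources of a weak gravitational field in both theories.
From~\cite{AT,Torre,Pohjanpelto} we take the idea of using Penrose's exact
sets of fields as coordinates. The new part of the argument is the use of
the interaction. The mixing of the Dirac and Maxwell fields forces the
leading symbol of a symmetry to be the same for all fields of one chirality.
The Lorentz force then excludes every symbol of degree greater than one.

Sec.~2 defines the two theories. Sec.~3 shows that the non-extended theory
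has no symmetric tensor with the canonical four-divergence. The symmetries
of the extended theory are classified in Sec.~4, and the conserved currents
of both theories in Sec.~5. In Sec.~6 we derive all sources and the
corresponding flat spacetime Lagrangians. Sec.~7 collects the results.

\section{Non-Extended and Extended Theory and Their Local Currents}

Spacetime is $\mathbb{R}^4$ with a prescribed smooth metric $g_{\mu\nu}$ of
signature $(+,-,-,-)$, with $g^{00}>0$, and with a fixed orthonormal frame.
Every point of a Lorentzian four-manifold has a neighborhood of this kind.
In Secs.~3 and~6 we put $g_{\mu\nu}=\eta_{\mu\nu}$. As
in~\cite{Adler,Javurek}, the Dirac field $\psi$ has commuting components.
Its mass is $m\ge0$ and its charge is $q\neq0$. The derivative
$\nabla_\mu\psi$ contains the spin connection and the term $iqA_\mu\psi$.
The Lagrangians are
\begin{equation}
L_{\rm D}=\frac i2\left(\bar\psi\gamma^\mu\nabla_\mu\psi
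-\nabla_\mu\bar\psi\gamma^\mu\psi\right)-m\bar\psi\psi,\qquad
L_{\rm QED}=L_{\rm D}-\frac14F^{\mu\nu}F_{\mu\nu},
\end{equation}
and the field equations are
\begin{equation}\label{field}
(i\slashed{\nabla}-m)\psi=0,\qquad
\nabla_\mu F^{\mu\nu}=J^\nu=q\bar\psi\gamma^\nu\psi .
\end{equation}
The extended theory imposes both equations. The non-extended theory imposes
only the first and leaves $A_\mu$ arbitrary. We write
$J_5^\mu=\bar\psi\gamma^\mu\gamma_5\psi$. The tensors
of~\cite{Adler} and~\cite{Javurek} are
\begin{align}
T^{\mu\nu}&=\frac i2\left(\bar\psi\gamma^{(\mu}\nabla^{\nu)}\psi
-\nabla^{(\mu}\bar\psi\gamma^{\nu)}\psi\right),\\
\TQ^{\mu\nu}&=T^{\mu\nu}+F^\mu{}_\lambda F^{\lambda\nu}
-g^{\mu\nu}L_{\rm QED}.
\end{align}

A \emph{local function} is a smooth function of $x$, of the fields and of
finitely many of their derivatives, defined for all values of these
variables. On such functions $\partial_\mu$ denotes the total derivative.
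The sign $\approx$ means equality whenever the field equations of the theory
under discussion and all their derivatives hold. For the extended theory,
these conditions define a set $\E$ in the space of derivatives. A real local
current is \emph{conserved} if $\nabla_\mu j^\mu\approx0$. It is
\emph{trivial} if
\begin{equation}
\sqrt{-g}\,j^\mu\approx\partial_\lambda B^{\lambda\mu},\qquad
B^{\lambda\mu}=-B^{\mu\lambda},
\end{equation}
with local $B^{\lambda\mu}$. We write $j\simeq j'$ if $j-j'$ is trivial.

The set $\E$ can be described by Cauchy data. Put $\Pi^k=\sqrt{-g}F^{k0}$,
$k=1,2,3$. Since $g^{00}>0$, this definition and Eqs.~(\ref{field}) can be
solved for $\partial_0A_k$, $\partial_0\psi$ and $\partial_0\Pi^k$. There
remains the Gauss law
\begin{equation}\label{gauss}
\mathcal G=\partial_k\Pi^k-\sqrt{-g}\,J^0=0 .
\end{equation}
It can be solved for $\partial_1\Pi^1$, and its time derivative follows from
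the other equations. A point of $\E$ is thus given by $x$ and by the spatial
derivatives of the data $\psi$, $A_k$, $\Pi^k$, $\partial_0^rA_0$
($r\ge0$), subject only to Eq.~(\ref{gauss}) and its spatial derivatives. In
the non-extended theory the data are $\psi$ and $\partial_0^rA_\mu$, without
any constraint. In both cases the equations are in solved form. By
Hadamard's lemma, a local function that is $\approx0$ is therefore a linear
combination of the field equations and their derivatives, with local
coefficients.

\section{Symmetric Tensors of the Non-Extended Theory}

On flat spacetime, the canonical tensor of the non-extended theory satisfies
$\partial_\mu\Theta^{\mu\nu}\approx J^\mu\partial^\nu A_\mu$. It was shown
in~\cite{Javurek} that $T^{\mu\nu}$ has a different four-divergence. In this
section we extend this statement to all symmetric tensors.

\emph{Fix any smooth electromagnetic field $F_{\mu\nu}$. There is no
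symmetric local tensor $S^{\mu\nu}$ such that}
\begin{equation}\label{candiv}
\partial_\mu S^{\mu\nu}=J^\mu\partial^\nu A_\mu
\end{equation}
\emph{holds for all potentials of $F_{\mu\nu}$ and all corresponding
solutions of the Dirac equation.}

Suppose that $S^{\mu\nu}$ exists, and let $\xi_\nu=x^\rho\Omega_{\rho\nu}$
with constant antisymmetric $\Omega$. The symmetry of $S^{\mu\nu}$ gives
\begin{equation}\label{rot}
\partial_\mu(S^{\mu\nu}\xi_\nu)=J^\mu\xi^\nu\partial_\nu A_\mu .
\end{equation}
We evaluate Eq.~(\ref{rot}) on a solution $(A,\psi)$ and on
$(A+d\epsilon,e^{-iq\epsilon}\psi)$, where $\epsilon$ has compact support.
The two currents $J^\mu$ are equal, and the two values of $S^{\mu\nu}$ agree
outside the support of $\epsilon$. Subtracting, integrating over spacetime
and using $\partial_\mu J^\mu=\partial_\mu\xi^\mu=0$, we get
\begin{equation}
0=\int d^4x\,J^\mu\xi^\nu\partial_\nu\partial_\mu\epsilon
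=\int d^4x\,\epsilon\,\Omega^{\mu\nu}\partial_\nu J_\mu .
\end{equation}
Hence every solution would satisfy $\partial_\mu J_\nu=\partial_\nu J_\mu$.
This fails for the solution with Cauchy data $\psi=f(x^1)\psi_0$, where
$f>0$ is not constant and $\psi_0$ is a constant spinor with
$\bar\psi_0\gamma_2\psi_0\ne0$. Indeed, at the initial time
$\partial_1J_2-\partial_2J_1=q(f^2)'\bar\psi_0\gamma_2\psi_0$. This proves
the statement.

The statement would be false for a single potential. Let $F_{\mu\nu}$ be
constant and $A_\mu=\frac12x^\nu F_{\nu\mu}$. In our conventions the Lorentz
force law reads $\partial_\mu T^{\mu\nu}\approx F^{\nu\mu}J_\mu$, so
$S^{\mu\nu}=\frac12T^{\mu\nu}$ satisfies Eq.~(\ref{candiv}) in this gauge.

\section{Symmetries of the Extended Theory}

A \emph{symmetry} is a pair $Q=(\alpha_\mu,\chi)$ of local functions, with
$\alpha_\mu$ real, that solves the linearized field equations
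\begin{align}
(i\slashed{\nabla}-m)\chi&\approx q\slashed{\alpha}\psi,\label{S1}\\
\nabla^\mu(\nabla_\mu\alpha_\nu-\nabla_\nu\alpha_\mu)
&\approx q(\bar\psi\gamma_\nu\chi+\bar\chi\gamma_\nu\psi).\label{S2}
\end{align}
Every real local function $f$ gives a gauge symmetry
$G_f=(\partial_\mu f,-iqf\psi)$. For $m=0$ there is the chiral symmetry
$Q_5=(0,i\gamma_5\psi)$. For a conformal Killing vector $\xi$, let
$Q_\xi=(\alpha_\xi,\chi_\xi)$ be the gauge covariant Lie
derivative~\cite{Kosmann,Jackiw},
\begin{equation}
\alpha_{\xi\,\nu}=\xi^\mu F_{\mu\nu},\qquad
\chi_\xi=\xi^\mu\nabla_\mu\psi
+\tfrac14\nabla_{[\mu}\xi_{\nu]}\gamma^\mu\gamma^\nu\psi
+\tfrac38(\nabla\cdot\xi)\psi .
\end{equation}
By the conformal covariance of the Maxwell and Dirac operators, $Q_\xi$
satisfies Eq.~(\ref{S2}) and
\begin{equation}\label{conf}
(i\slashed{\nabla}-m)\chi_\xi\approx q\slashed{\alpha}_\xi\psi
+\tfrac14m(\nabla\cdot\xi)\psi .
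\end{equation}
We call $\xi$ \emph{admissible} if it is a Killing vector, or if $m=0$ and
it is a conformal Killing vector. In this section we prove that there are no
further symmetries.

\emph{Every symmetry of the extended theory has the form}
\begin{equation}\label{symm}
Q\approx Q_\xi+cQ_5+G_f,
\end{equation}
\emph{where $\xi$ is admissible, $c$ is a real constant with $mc=0$, and $f$
is a real local function.}

In the rest of the section we work on $\E$ and write $=$ for $\approx$.

\step{Covariant coordinates}
Let $u^0_{BC}$ be the Maxwell spinor, $u^1_B$ the unprimed half of $\psi$,
and $u^2_B$ the complex conjugate of its primed half. The letter $u$ stands
for any of the six fields $u^0,u^1,u^2,\bar u^0,\bar u^1,\bar u^2$. Let
$u_n$ be the $n$-th covariant derivative of $u$, symmetrized over all
unprimed and over all primed indices. We assign to it the \emph{dimension}
$n+2$ for $u^0,\bar u^0$, and $n+\frac32$ otherwise. The components of the
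$u_n$ are denoted by $z$. Finally, let
$A_I=\partial_{(\mu_1}\cdots\partial_{\mu_{r-1}}A_{\mu_r)}$, $r\geq1$.

The six fields form an exact set in the sense of
Penrose~\cite[Sec.~5.10]{PR}. This means that $(x,A_I,z)$ are free
coordinates on $\E$, up to complex conjugation. Moreover, an unsymmetrized
derivative of dimension $d$ has the form
\begin{equation}\label{exact}
\nabla^nu=u_n+(\text{linear terms of dimension}\le d-1)
+(\text{nonlinear terms of total dimension}\le d),
\end{equation}
where all terms are monomials in $z$ with coefficients depending only on
$x$. We recall the reason. Off shell, $x$, $A_I$ and the symmetrized
covariant derivatives of $\psi$ and $F$, taken modulo the Bianchi identity,
are coordinates. In a derivative of Eqs.~(\ref{field}), the coordinates of
highest dimension occur as in the free massless equations. Those equations
state precisely that all irreducible parts other than $u_n$ vanish. The only
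relations among them are the derivatives of
$\partial_\mu\partial_\nu F^{\mu\nu}=0$. These impose no new condition,
because $\nabla_\mu J^\mu=0$ follows from the Dirac equation. Recursive
elimination of the other irreducible parts gives Eq.~(\ref{exact}).

Let $Z$ be the generator of phase rotations of the coordinates $z$, so that
$Z\psi=i\psi$ and $ZF=0$. A function of $x$ alone is called \emph{field
independent}. Until the last paragraph of this section we restrict ourselves
to the set $\psi\neq0$, whose fibers over $x$ are connected.

\step{Reduction to gauge covariant symmetries}
On this set we can add a gauge symmetry to $Q$ so that
${\rm Im}(\psi^\dagger\chi)=0$. Let $X_\epsilon$ be the infinitesimal gauge
transformation with an arbitrary parameter $\epsilon(x)$. It acts by
$X_\epsilon A_I=\partial_I\epsilon$ and $X_\epsilon z=-q\epsilon Zz$. The
pair
\begin{equation}
\alpha^\epsilon=X_\epsilon\alpha,\qquad
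\chi^\epsilon=X_\epsilon\chi+iq\epsilon\chi
\end{equation}
again satisfies Eqs.~(\ref{S1}), (\ref{S2}) and
${\rm Im}(\psi^\dagger\chi^\epsilon)=0$. It is linear in the derivatives of
$\epsilon$. Suppose that $\alpha^\epsilon$ has order at most $r\ge0$ in
$\epsilon$ and that $\chi^\epsilon$ has order at most $r-1$. Let
$\hat\alpha(k)$ and $\hat\chi(k)$ be the terms of these orders, with
$\partial_\mu$ replaced by a real covector $k_\mu$.

For $k^2\neq0$, the terms of order $r+2$ in Eq.~(\ref{S2}) give
$\hat\alpha=\beta k$ with real $\beta$. The terms of order $r$ in
Eq.~(\ref{S1}) then give $\hat\chi=-iq\beta\psi$, and the normalization
gives $\beta=0$. By descending induction on $r$, both $\alpha^\epsilon$ and
$\chi^\epsilon$ vanish. Thus $Q$ depends only on $(x,z)$, and
\begin{equation}\label{charge}
Z\alpha=0,\qquad Z\chi=i\chi .
\end{equation}
The normalization of $\chi$ is not used again.

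\step{Symbols}
For any spinor-valued function of $(x,z)$, let $\nabla_\mu$ be the total
Levi-Civita derivative plus $qA_\mu Z$. The result is again a function of
$(x,z)$. A \emph{form} is a finite sum $\vartheta=\sum c_z\,\delta z$ whose
coefficients are functions of $(x,z)$. We define
\begin{equation}\label{forms}
\delta f=\sum\frac{\partial f}{\partial z}\,\delta z,\qquad
\nabla_\mu(c\,\delta z)=(\nabla_\mu c)\,\delta z+c\,\delta(\nabla_\mu z),
\end{equation}
and let $Z$ act on forms by the same rule. Then $\delta$ commutes with
$\nabla_\mu$ and $Z$. The \emph{level} of a nonzero form is the highest
dimension of a $\delta z$ that occurs in it. It is at least $\frac32$. We
write $O(s)$ for a form of level at most $s$. Eq.~(\ref{forms}) gives
\begin{equation}\label{comm}
[\nabla_\mu,\nabla_\nu]\vartheta=(\text{curvature})\cdot\vartheta
+qF_{\mu\nu}Z\vartheta+O(2),
\end{equation}
where the last term is a multiple of $\delta F_{\mu\nu}$.

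Let $\lambda_B$ and $\tilde\lambda_{B'}$ be independent spinor variables, so
that $p_{BB'}=\lambda_B\tilde\lambda_{B'}$ is a complex null vector. Let
$e_0,e_1,e_2,\bar e_0,\bar e_1,\bar e_2$ be a basis of $\mathbb C^6$, with
one vector $e_u$ for each field. The \emph{symbol} $\sigma_s(\vartheta)$ is
obtained by keeping the terms with $\delta u_n$ of dimension $s$ and
substituting
\begin{equation}
\delta u_{n\,B\dots C\,B'\dots C'}\ \longmapsto\
\lambda_B\cdots\lambda_C\,\tilde\lambda_{B'}\cdots\tilde\lambda_{C'}\,e_u .
\end{equation}
It determines these terms uniquely. By Eq.~(\ref{exact}), $\vartheta=O(s)$
implies
\begin{equation}\label{raise}
\nabla_\mu\vartheta=O(s+1),\qquad
\sigma_{s+1}(\nabla_\mu\vartheta)=p_\mu\sigma_s(\vartheta).
\end{equation}
So $\nabla$ raises the level of a nonzero form by exactly one. We will often
use the following consequence, in which $\nabla$ acts on the coefficients of
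a polynomial.
\begin{quote}
(R) \emph{Let $c$ be a polynomial in $\lambda,\tilde\lambda$ whose
coefficients are functions of $(x,z)$. If $p\cdot\nabla c$ involves no
coordinates other than $x,\psi,\bar\psi,F$, then $c$ is field independent.}
\end{quote}
Indeed, suppose that $\delta c\ne0$ has level $s$, and compute symbols with
a second null vector $p'$. Then
$\sigma_{s+1}(\delta(p\cdot\nabla c))=(p\cdot p')\,\sigma_s(\delta c)\neq0$.
Since $s+1\ge\frac52$, this contradicts $\delta(p\cdot\nabla c)=O(2)$.

Next we find the action of $\Box=\nabla^\mu\nabla_\mu$ on symbols. With
$\slashed{F}=\frac12F_{\mu\nu}\gamma^\mu\gamma^\nu$, the field equations
imply
\begin{gather}
W\psi=0,\qquad W=\Box+iq\slashed{F}+w(x),\label{wavepsi}\\
\Box F_{\mu\nu}=\nabla_\mu J_\nu-\nabla_\nu J_\mu
+(\text{curvature})\cdot F,\label{waveF}
\end{gather}
where $w$ is $m^2$ plus a multiple of the scalar curvature. If $v$ is $\psi$
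or one of its derivatives, then
\begin{equation}\label{boxcomm}
[\Box,\nabla_\mu]v=2iqF_{\nu\mu}\nabla^\nu v+iqJ_\mu v
+(\text{curvature terms linear in }v,\nabla v).
\end{equation}
For derivatives of $F$ only the curvature terms are present. Hence, if $u_n$
has dimension $d$, then $\delta\Box u_n$ differs from the symmetrization of
$\nabla^n\delta\Box u$ by $O(d)$. The current $J_{BB'}$ is a nonzero
multiple of $u^1_B\bar u^1_{B'}+u^2_B\bar u^2_{B'}$, and
$(\slashed{F}u^1)_B$ is a nonzero multiple of $u^0_B{}^Cu^1_C$. It follows
that $\delta\Box u_n=O(d+\frac12)$, and that its symbol at level
$d+\frac12$ is obtained from the symbol of $\delta u_n$ by the matrix
\begin{equation}\label{V}
\begin{aligned}
Ve_k&=c_k\,y_k\,e_0,&\qquad Ve_0&=c_0(\tilde y_1e_1+\tilde y_2e_2),\\
V\bar e_k&=\bar c_k\,\tilde y_k\,\bar e_0,&
V\bar e_0&=\bar c_0(y_1\bar e_1+y_2\bar e_2).
\end{aligned}
\end{equation}
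Here $k=1,2$, $y_k=\lambda^Bu^k_B$ and
$\tilde y_k=\tilde\lambda^{B'}\bar u^k_{B'}$. The constants $c_0,c_1,c_2$
are nonzero multiples of $q$, and their values will not matter. We insert
this into
$\Box(c\,\delta z)=(\Box c)\,\delta z+2\nabla^\mu c\,\delta\nabla_\mu z
+c\,\delta\Box z$. By Eq.~(\ref{exact}), $\delta\nabla_\mu z$ has no term
half a unit below its level. Therefore $\vartheta=O(s)$ implies
$\Box\vartheta=O(s+1)$ and
\begin{align}
\sigma_{s+1}(\Box\vartheta)&=2p\cdot\nabla\sigma_s(\vartheta),\label{box1}\\
\sigma_{s+1/2}(\Box\vartheta)&=2p\cdot\nabla\sigma_{s-1/2}(\vartheta)
+V\sigma_s(\vartheta).\label{box2}
\end{align}

\step{Equations for the differential of a symmetry}
For a real scalar form $P$ with $ZP=0$, put
\begin{equation}\label{defs}
\omega_\mu=\delta\alpha_\mu-\nabla_\mu P,\qquad
\theta=\delta\chi+iq\psi P,\qquad
\Phi_{\mu\nu}=\delta(\nabla_\mu\alpha_\nu-\nabla_\nu\alpha_\mu).
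\end{equation}
The form $P$ serves to remove gauge terms. It need not be the differential
of a function. Let $s\ge\frac52$ be the least multiple of $\frac12$ for
which $P$ can be chosen so that
\begin{equation}
\theta=O(s),\qquad\omega=O(s-\tfrac12).
\end{equation}
We fix such a $P$ and put $N=s-\frac32\ge1$. Our aim is to show that $N=1$.
By Eq.~(\ref{comm}),
\begin{equation}\label{curl}
\Phi_{\mu\nu}=\nabla_\mu\omega_\nu-\nabla_\nu\omega_\mu+O(2)=O(s+\tfrac12).
\end{equation}
Applying $\delta$ to Eqs.~(\ref{S1}) and~(\ref{S2}), we obtain
\begin{gather}
(i\slashed{\nabla}-m)\theta=q\slashed{\omega}\psi
+q\slashed{\alpha}\,\delta\psi,\label{E1}\\
\nabla_{[\lambda}\Phi_{\mu\nu]}=0,\qquad
\nabla^\mu\Phi_{\mu\nu}=\mathcal J_\nu,\qquad
\mathcal J_\nu=q(\bar\psi\gamma_\nu\theta+\bar\theta\gamma_\nu\psi)
+O(\tfrac32),\label{E2}
\end{gather}
where $\mathcal J_\nu$ is the differential of the right-hand side of
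Eq.~(\ref{S2}). The two-form $d\alpha$ obeys a wave equation of the
form~(\ref{waveF}). Its differential is
\begin{equation}\label{E3}
\Box\Phi_{\mu\nu}=\nabla_\mu\mathcal J_\nu-\nabla_\nu\mathcal J_\mu
+O(s+\tfrac12).
\end{equation}
The divergence of Eq.~(\ref{curl}), together with Eq.~(\ref{E2}) and
$\Box\omega=O(s+\frac12)$, gives
$\nabla_\nu(\nabla\cdot\omega)=O(s+\frac12)$. By Eq.~(\ref{raise}),
$\nabla\cdot\omega=O(s-\frac12)$. Now we apply $i\slashed{\nabla}+m$ to
Eq.~(\ref{E1}). We use the identity
\begin{equation}
(i\slashed{\nabla}+m)(\slashed{\omega}\psi)
=i\gamma^\mu\gamma^\nu(\nabla_\mu\omega_\nu)\psi+2i\,\omega\cdot\nabla\psi
\end{equation}
and its analogue for $\slashed{\alpha}\,\delta\psi$. The result is
\begin{equation}\label{E4}
W\theta=-iq\slashed{\Phi}\psi-2iq\,\alpha\cdot\nabla\delta\psi
+O(s-\tfrac12).
\end{equation}

\step{The leading symbol}
We split $(\theta,\bar\theta,\Phi)$ into six spinors $\theta^u$ in the same
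way as $(\psi,\bar\psi,F)$. Put $s_u=s$ for the four Dirac parts and
$s_u=s+\frac12$ for the two Maxwell parts. At the highest level,
Eqs.~(\ref{E1}) and~(\ref{E2}) say that $\sigma_{s_u}(\theta^u)$ vanishes
when a free index is contracted with $\lambda$ or $\tilde\lambda$. Hence
\begin{equation}
\sigma_{s_u}(\theta^u)=\ell_u\,\Sigma e_u .
\end{equation}
Here $\ell_u$ is the product of the $\lambda$ or $\tilde\lambda$ that
carries the indices of $u$, and $\Sigma$ is a $6\times6$ matrix of
polynomials in $\lambda,\tilde\lambda$. At level $s_u+1$,
Eqs.~(\ref{E3}), (\ref{E4}) and~(\ref{box1}) give
\begin{equation}\label{transport}
p\cdot\nabla\Sigma=0 .
\end{equation}
By (R), $\Sigma$ is field independent.

The Dirac coordinates are charged and have half-odd dimension. The Maxwell
coordinates are neutral and have integer dimension. By Eq.~(\ref{charge}),
$\theta^u$ has the charge of $u$. A field independent coefficient that links
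a Dirac part to a Maxwell coordinate, or conversely, must therefore vanish.
If $N$ is not an integer, all entries of $\Sigma$ are of this kind, and
$\Sigma=0$.

Let $N$ be an integer. Then $\Sigma$ preserves the span of $e_0,\bar e_0$
and the span of the other four basis vectors. At level $s_u+\frac12$, the
right-hand sides of Eqs.~(\ref{E3}) and~(\ref{E4}) are the expressions that
define $V$, with $e_u$ replaced by $\Sigma e_u$. With Eq.~(\ref{box2}) we
get
\begin{equation}
2p\cdot\nabla\sigma_{s_u-1/2}(\theta^u)=\ell_u(\Sigma V-V\Sigma)e_u .
\end{equation}
By (R), $\sigma_{s_u-1/2}(\theta^u)$ is field independent. It vanishes by
the charge argument just given. Thus
\begin{equation}\label{commute}
\sigma_{s_u-1/2}(\theta^u)=0,\qquad \Sigma V=V\Sigma .
\end{equation}
For fixed nonzero $\lambda,\tilde\lambda$, the four functions
$y_k,\tilde y_k$ of the fields are linearly independent. So $\Sigma$
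commutes with the coefficient of each of them in Eq.~(\ref{V}), and
preserves its image. These images are ${\rm span}(e_0,\bar e_k)$ and
${\rm span}(\bar e_0,e_k)$. Intersecting them with the two invariant spans
above shows that $\Sigma$ is diagonal. Eq.~(\ref{commute}) then makes its
eigenvalues on $e_0,e_1,e_2$ equal. Their common value has degree $N$ both
in $\lambda$ and in $\tilde\lambda$, so it can be written as
\begin{equation}
a=a^{\mu_1\dots\mu_N}(x)\,p_{\mu_1}\cdots p_{\mu_N}
\end{equation}
with a symmetric tensor $a^{\mu_1\dots\mu_N}$. The eigenvalue on
$\bar e_0,\bar e_1,\bar e_2$ is given by the complex conjugate tensor.

\step{Exclusion of higher orders}
Still for integer $N$, put
$\mathcal D=a^{\mu_1\dots\mu_N}\nabla_{\mu_1}\cdots\nabla_{\mu_N}$. By
Eqs.~(\ref{exact}) and~(\ref{commute}),
\begin{equation}\label{rho}
\theta^{u^1}=\delta\mathcal Du^1+\rho,\quad\rho=O(s-1),\qquad
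\theta^{u^0}=\delta\mathcal Du^0+O(s-\tfrac12).
\end{equation}
Eqs.~(\ref{wavepsi}) and~(\ref{boxcomm}) give
\begin{equation}\label{WD}
W\mathcal Du^1=2iqN\,a^{\mu\mu_2\dots\mu_N}F_{\nu\mu}\nabla^\nu
\nabla_{\mu_2}\cdots\nabla_{\mu_N}u^1-iq(\mathcal D\slashed{F})u^1+R_1+R_2 .
\end{equation}
The remainder $R_1$ comes from the curvature and from derivatives of $a$ and
$w$. It is linear in $\nabla^nu^1$, $n\le N+1$, with field independent
coefficients. By Eq.~(\ref{exact}), $\sigma_s(\delta R_1)$ is field
independent. The remainder $R_2$ consists of products
$\nabla^jF\,\nabla^{N-j}u^1$ with $1\le j\le N-1$, and of products
$\nabla^jJ\,\nabla^{N-1-j}u^1$. Thus $\delta R_2=O(s-\frac12)$.

We insert Eqs.~(\ref{rho}) and~(\ref{WD}) into Eq.~(\ref{E4}), noting that
$W$ commutes with $\delta$ up to $O(2)$. The term with
$\mathcal D\slashed{F}$ cancels the term with $\slashed{\Phi}$ up to
$O(s-\frac12)$. At level $s$ there remains
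\begin{equation}\label{key}
p\cdot\nabla\sigma_{s-1}(\rho_B)
+iq\left(F_{\nu\mu}p^\nu\frac{\partial a}{\partial p_\mu}
+\delta_{N1}\,\alpha\cdot p\right)\lambda_Be_1=\text{field independent},
\end{equation}
where $\delta_{N1}$ is the Kronecker symbol. The primed half of $\psi$ gives
the same equation with the conjugate tensor.

Let $N\ge2$. By (R), the first term of Eq.~(\ref{key}) is field independent.
The second term is linear in $F$, so it vanishes for all real $F$, and hence
for all complex $F$. We choose $F_{\nu\mu}=n_\nu p_\mu-n_\mu p_\nu$ with
$n\cdot p=1$. Euler's relation then gives $Na=0$.

We have shown that $N>1$ implies $\Sigma=0$, that is, $\theta=O(s-\frac12)$
and $\Phi=O(s)$. Eq.~(\ref{curl}) now gives
$p_{[\mu}\sigma_{s-1/2}(\omega_{\nu]})=0$. The polynomials $p_{00'}$ and
$p_{11'}$ are coprime, so $\sigma_{s-1/2}(\omega_\mu)$ is $p_\mu$ times a
polynomial. This polynomial is the symbol of a unique form $P'$ that
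contains only $\delta z$ of dimension $s-\frac32$. By uniqueness, $P'$ is
real and $ZP'=0$. Replacing $P$ by $P+P'$ gives $\theta=O(s-\frac12)$ and
$\omega=O(s-1)$, contrary to the choice of $s$. Therefore $N=1$.

\step{Symmetries of first order}
Now $a=\xi\cdot p$ with a complex vector field $\xi$, possibly zero. By
Eq.~(\ref{transport}), it is a conformal Killing vector. Write the $e_1$
component of $\sigma_{3/2}(\rho_B)$ as $H_B{}^C\lambda_C$. Contracting
Eq.~(\ref{key}) with $\lambda^B$ and using (R) shows that the trace-free
part of $H$ is field independent. Let its trace part be
$-iqf\delta_B{}^C$, so that $Zf=0$. Since null vectors span the space of all
vectors, Eq.~(\ref{key}) becomes
\begin{equation}\label{alpha}
\alpha_\nu=\xi^\mu F_{\mu\nu}+\nabla_\nu f+b_\nu(x).
\end{equation}
We apply (R) to the imaginary part of this equation. It shows that
${\rm Im}f$ is field independent, and hence that ${\rm Im}\,\xi=0$. We may
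thus take $\xi$, $f$ and $b$ real.

We replace $Q$ by $Q-G_f$ and $P$ by $P-\delta f$. This leaves $\omega$ and
$\Sigma$ unchanged and removes $f$ from Eq.~(\ref{alpha}). Then
$\nabla P=\delta\alpha-\omega=O(2)$, so $P=0$ by Eq.~(\ref{raise}). The form
$\rho$ and its primed counterpart are now the two halves of
$\delta(\chi-\xi\cdot\nabla\psi)$. The bracket in Eq.~(\ref{key}) equals
$b\cdot p$, so by (R) their coefficients are field independent. Together
with Eq.~(\ref{charge}), this gives
\begin{equation}
\alpha=\alpha_\xi+b(x),\qquad\chi=\chi_\xi+M(x)\psi
\end{equation}
with a $4\times4$ matrix $M$. By Eq.~(\ref{conf}), Eq.~(\ref{S1}) reduces to
\begin{equation}
i\gamma^\nu M\nabla_\nu\psi+\left(i\gamma^\nu\nabla_\nu M-mM
+\tfrac14m\nabla\cdot\xi-q\slashed{b}\right)\psi=0 .
\end{equation}
The Dirac equation is the only relation between $\psi$ and
$\nabla_\nu\psi$. Hence $\gamma^\nu M=M'\gamma^\nu$ for some $M'$ and all
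$\nu$. Then $M$ commutes with all $\gamma^\mu\gamma^\nu$, so
$M=\zeta+\zeta_5\gamma_5$ and $M'=\zeta-\zeta_5\gamma_5$ with complex
functions $\zeta,\zeta_5$. The remaining condition is
\begin{equation}
\gamma^\nu(i\partial_\nu\zeta-qb_\nu)+i\gamma^\nu\gamma_5\,\partial_\nu\zeta_5
+\tfrac14m\nabla\cdot\xi-2m\zeta_5\gamma_5=0 .
\end{equation}
Its four terms vanish separately. Thus $\xi$ is admissible, $\zeta_5$ and
${\rm Re}\,\zeta$ are constant, and $m\zeta_5=0$. Also,
$(b,i\,{\rm Im}\zeta\,\psi)$ is the gauge symmetry with parameter
$-{\rm Im}\,\zeta/q$. Finally, Eq.~(\ref{S2}) gives
$({\rm Re}\,\zeta)J^\nu+q({\rm Re}\,\zeta_5)J_5^\nu=0$, so both real parts
vanish.

This proves Eq.~(\ref{symm}) for $\psi\ne0$. It remains to extend the total
gauge parameter $f$ to $\psi=0$. By the spinor part of Eq.~(\ref{symm}), the
product $f\psi$ extends smoothly. Let $v$ be one of the eight real
components of $\psi$. The smooth extension of $fv$ vanishes on a dense part
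of the hyperplane $v=0$, and hence on all of it. It is therefore $v$ times a
smooth function, which extends $f$. By continuity, Eq.~(\ref{symm}) holds on
all of $\E$.

\section{Conserved Currents of the Extended and Non-Extended Theory}

In this section we derive the complete lists of local conservation laws.

\emph{Every conserved current of the extended theory satisfies}
\begin{equation}\label{currents}
j^\mu\simeq\TQ^{\mu\nu}\xi_\nu+cJ_5^\mu
\end{equation}
\emph{with a unique admissible $\xi$ and a unique constant $c$, where
$mc=0$. Every conserved current of the non-extended theory satisfies}
\begin{equation}\label{currents0}
j^\mu\simeq c'J^\mu+cJ_5^\mu
\end{equation}
\emph{with constants $c'$ and $c$, where $mc=0$.}

In particular, if $m\neq0$ and the metric has no Killing vector, then every
conserved local current of the extended theory is trivial. The electric
current is absent from Eq.~(\ref{currents}) because the Maxwell equation
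makes it trivial.

Let $\mathsf E$ denote the Euler--Lagrange expressions, and absorb
$\sqrt{-g}$ into $j^\mu$. By Sec.~2 and integration by parts, we can add
terms $\approx0$ to a conserved current so that
\begin{equation}\label{char}
\partial_\mu j^\mu=Q\cdot\mathsf E
\end{equation}
holds identically. The Euler--Lagrange derivative of Eq.~(\ref{char}) shows
that its \emph{characteristic} $Q$ is a symmetry~\cite{Olver}. Up to sign
and trivial terms, $Q_\xi$ and $Q_5$ are the characteristics of
$\TQ^{\mu\nu}\xi_\nu$ and $J_5^\mu$~\cite{Belinfante,Forger,Jackiw}. The
gauge symmetry $G_f$ is the characteristic of the current
$f(\nabla_\lambda F^{\lambda\mu}-J^\mu)\approx0$. By Eq.~(\ref{symm}), we
can subtract such currents until $Q\approx0$. In a gauge theory one must
still check that the remaining current is trivial, and we do this directly.

We use the linear form of the algebraic Poincar\'e lemma~\cite{Wald}.
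Suppose that a current in two or more dimensions is linear in the
derivatives of arbitrary auxiliary functions and is identically conserved.
Then it is the divergence of an antisymmetric tensor of the same kind. The
construction is algebraic, so the coefficients may be functions on $\E$.

Let a dot denote the change under an arbitrary variation of the fields. If
$Q\approx0$, Eq.~(\ref{char}) gives $\partial_\mu\dot\jmath^\mu\approx0$. By
the lemma, $\dot\jmath^0$ is a spatial divergence on $\E$. For
$0\le\tau\le1$, let $r_\tau$ multiply $\Pi^k$ by $\tau^2$ and all other
Cauchy data by $\tau$. This map preserves Eq.~(\ref{gauss}). It therefore
maps $\E$ to itself, and it commutes with spatial derivatives. By the chain
rule, $d(j^0\circ r_\tau)/d\tau$ is a value of $\dot\jmath^0$, so it is a
spatial divergence. We integrate over $\tau$. The function $j^0\circ r_0$
depends on $x$ alone and is a spatial divergence too. After subtracting a
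trivial current, we thus have $j^0\approx0$ and $\partial_kj^k\approx0$.

We now express $j^k$ through the Cauchy data. After adding terms
$\approx0$, we have $\partial_kj^k=\mu\,\mathcal G$ identically in the data,
with a local function $\mu$. The Euler--Lagrange derivative with respect to
$\bar\psi$ gives $q\mu\gamma^0\psi\approx0$, so $\mu\approx0$. The argument
of the previous paragraph, applied in three dimensions, gives
$j^k-j^k\circ r_0\approx\partial_lB^{lk}$ with antisymmetric $B^{lk}$. The
field independent current $j^k\circ r_0$ has zero divergence, so it is a
curl. Hence $j^\mu$ is trivial, and Eq.~(\ref{currents}) follows.

For uniqueness, suppose that the right-hand side of Eq.~(\ref{currents}) is
trivial. Its charge on a slice $x^0={\rm const}$ is then unaffected by any
compactly supported change of the data that respects Eq.~(\ref{gauss}). We
first compare the zero data with data in which only a divergence-free
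$\Pi^k$ of small support is present. Their momentum density vanishes and
their energy density is positive where $\Pi^k\ne0$. So the normal component
of $\xi$ is zero. For $\psi=0$ the charge is then, up to sign,
$\int d^3x\,\xi^kF_{kl}\Pi^l$. Suppose that $\xi^k(x_0)\ne0$. We take
$A_l=\xi^k(x_0)\partial_k\Pi^l$ and concentrate $\Pi^l$ at $x_0$ by
rescaling. The leading term of the integral is
$-\int d^3x\sum_lA_l^2\neq0$, which is a contradiction. Thus $\xi=0$.
Finally, we can change $\psi$ in a compact set so that $J^0$ is preserved
and the integral of $J_5^0$ is not. Thus $c=0$.

In the non-extended theory, Eq.~(\ref{char}) holds with $Q=(0,\chi)$, and
$\chi$ solves the Dirac equation whenever $\psi$ does. We write $\chi$ in
terms of the Cauchy data of this theory. Suppose that it depends on the
potential, and let $r\ge0$ be the highest number of time derivatives of
$A_\mu$ in it. Then $\partial_0\chi$ contains $r+1$ time derivatives of
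$A_\mu$, while no other term of the Dirac equation for $\chi$ does. This is
impossible. So $\chi$ depends only on $x$ and on the spatial derivatives of
$\psi$. All values of these variables occur on $\E$, so $\chi$ is determined
by its restriction to $\E$.

Since Eq.~(\ref{char}) is an identity, $(0,\chi)$ is also a symmetry of the
extended theory. By Eq.~(\ref{symm}),
$\partial_\nu f=-\xi^\mu F_{\mu\nu}$ on $\E$. The left-hand side is free of
the coordinates $A_I$ only if $f$ is free of them and $Zf=0$. Then (R) shows
that $f$ is field independent. It follows that $\xi=0$ and that $f$ is
constant. Hence $\chi=-iqf\psi+ic\gamma_5\psi$, which is the characteristic
of a combination of $J^\mu$ and $J_5^\mu$. The remaining current is trivial
by the scaling argument above, now without a constraint. This proves
Eq.~(\ref{currents0}).

\section{Sources of Gravity in the Flat Spacetime Theory}

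Let $g_{\mu\nu}=\eta_{\mu\nu}$, and let $\mathcal L_{\rm IG}$ be any local
interaction Lagrangian that is linear in $h_{\mu\nu}$ and its derivatives.
Up to a divergence, $\mathcal L_{\rm IG}=-\frac12h_{\mu\nu}S^{\mu\nu}$ with
a symmetric local tensor $S^{\mu\nu}$. The linearized Einstein tensor is
identically conserved, so consistency requires
$\partial_\mu S^{\mu\nu}\approx0$. We call a symmetric conserved local
tensor a \emph{source}. Among the sources are the double divergences
\begin{equation}\label{K}
\partial_\alpha\partial_\beta K^{\mu\alpha\nu\beta},\qquad
K^{\mu\alpha\nu\beta}=-K^{\alpha\mu\nu\beta}=K^{\nu\beta\mu\alpha},
\end{equation}
with local $K$, familiar from~\cite{CCJ}. We allow $K$ to depend on $x$. The
cosmological term $\eta^{\mu\nu}$ is then of this form, with
$K^{\mu\alpha\nu\beta}=\frac16x^\rho x_\rho
(\eta^{\mu\nu}\eta^{\alpha\beta}-\eta^{\mu\beta}\eta^{\alpha\nu})$.

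Let $\mathfrak p$ be the ten-dimensional space of Killing vectors, and let
$\mathcal C$ be the space of conserved currents modulo trivial ones. In this
section we prove the following statements.

\emph{Modulo double divergences and terms $\approx0$, sources correspond one
to one to linear maps $\mathfrak p\to\mathcal C$. In the extended theory
they form a space of dimension $100$ for $m\ne0$ and $160$ for $m=0$. Every
source of the extended theory without explicit dependence on $x$ has the
form}
\begin{gather}
S^{\mu\nu}\approx\kappa\TQ^{\mu\nu}
+\tfrac12\partial_\lambda(Y^{\mu\nu\lambda}+Y^{\nu\mu\lambda})
+\partial_\alpha\partial_\beta K^{\mu\alpha\nu\beta},\label{general}\\
Y^{\mu\nu\lambda}=b^{\nu\lambda}{}_\sigma\TQ^{\mu\sigma}
+c^{\nu\lambda}J_5^\mu .\label{Y}
\end{gather}
\emph{The constants $\kappa$, $b^{\nu\lambda}{}_\sigma$ and $c^{\nu\lambda}$
are unique. They are subject only to antisymmetry in $\nu\lambda$ and to
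$mc^{\nu\lambda}=0$. If the source is also Lorentz covariant, then}
\begin{equation}\label{unique}
S^{\mu\nu}\approx\kappa\TQ^{\mu\nu}
+\partial_\alpha\partial_\beta K^{\mu\alpha\nu\beta}.
\end{equation}
\emph{In the non-extended theory, every source without explicit dependence
on $x$ satisfies $S^{\mu\nu}\approx\partial_\lambda B^{\lambda\mu\nu}$ with
$B^{\lambda\mu\nu}=-B^{\mu\lambda\nu}$.}

A source defines the linear map $\xi\mapsto S^{\mu\nu}\xi_\nu$ from
$\mathfrak p$ to $\mathcal C$. To study this assignment we use Belinfante's
construction~\cite{Belinfante}. The relations
\begin{equation}\label{BY}
B^{\lambda\mu\nu}=\tfrac12(Y^{\lambda\mu\nu}+Y^{\mu\nu\lambda}
+Y^{\nu\mu\lambda}),\qquad
Y^{\lambda\mu\nu}=B^{\lambda\mu\nu}-B^{\lambda\nu\mu}
\end{equation}
are mutually inverse maps between tensors $B$ antisymmetric in the first two
indices and tensors $Y$ antisymmetric in the last two. For
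$\xi\in\mathfrak p$ they give
\begin{equation}\label{Bxi}
\xi_\nu\partial_\lambda B^{\lambda\mu\nu}
=\partial_\lambda(B^{\lambda\mu\nu}\xi_\nu)
+\tfrac12Y^{\mu\lambda\nu}\partial_\lambda\xi_\nu .
\end{equation}

A Killing vector is determined by $\xi_\nu$ and $\partial_\lambda\xi_\nu$ at
any one point. Every linear map $\mathfrak p\to\mathcal C$ can therefore be
represented by currents
$t^{\mu\nu}\xi_\nu+\frac12Y^{\mu\lambda\nu}\partial_\lambda\xi_\nu$ with
local $t$ and $Y$. Their conservation means that
\begin{equation}
\partial_\mu t^{\mu\nu}\approx0,\qquad
t^{\mu\nu}-t^{\nu\mu}+\partial_\lambda Y^{\lambda\mu\nu}\approx0 .
\end{equation}
Hence
\begin{equation}\label{Bel}
t^{\mu\nu}+\partial_\lambda B^{\lambda\mu\nu}\approx
t^{(\mu\nu)}+\tfrac12\partial_\lambda(Y^{\mu\nu\lambda}+Y^{\nu\mu\lambda}).
\end{equation}
The right-hand side is a source. By Eq.~(\ref{Bxi}), it induces the given
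map.

Suppose next that a source induces the zero map. Constant vectors $\xi$ give
$S^{\mu\nu}\approx\partial_\lambda B^{\lambda\mu\nu}$. By Eq.~(\ref{Bxi}),
the other Killing vectors give
$Y^{\mu\nu\beta}\approx\partial_\alpha C^{\alpha\mu\nu\beta}$, with $C$
antisymmetric in each pair of indices. Taking the symmetric part of
Eq.~(\ref{BY}), we find that $S^{\mu\nu}$ has the form~(\ref{K}) with
\begin{equation}
K^{\mu\alpha\nu\beta}=\tfrac12(C^{\alpha\mu\nu\beta}+C^{\beta\nu\mu\alpha}).
\end{equation}
Conversely, a double divergence induces the zero map, because
\begin{equation}
\xi_\nu\partial_\alpha\partial_\beta K^{\mu\alpha\nu\beta}
=\partial_\alpha(\xi_\nu\partial_\beta K^{\mu\alpha\nu\beta})
-\partial_\beta(K^{\mu\alpha\nu\beta}\partial_\alpha\xi_\nu),
\end{equation}
and both brackets are antisymmetric in their free indices. This proves the
correspondence. By Eq.~(\ref{currents}), the extended theory has
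$\dim\mathcal C=10$ for $m\ne0$ and $\dim\mathcal C=16$ for $m=0$, which
gives the stated dimensions.

Now let $S^{\mu\nu}$ have no explicit dependence on $x$. In the extended
theory we write
\begin{equation}\label{Lambda}
S^{\mu\nu}\xi_\nu\simeq\TQ^{\mu\nu}(\Lambda\xi)_\nu+c(\xi)J_5^\mu ,
\end{equation}
where $\Lambda\xi$ is admissible and $\Lambda$, $c$ are linear. The partial
derivative with respect to the explicit $x^\rho$ preserves the field
equations and the trivial currents. We apply it to Eq.~(\ref{Lambda}) and
use the uniqueness in Eq.~(\ref{currents}). This gives
\begin{equation}\label{intertwine}
\partial_\rho(\Lambda\xi)=\Lambda(\partial_\rho\xi),\qquad
c(\partial_\rho\xi)=0 .
\end{equation}
The vectors $\partial_\rho\xi$ span the constant vectors. So $c$ vanishes on
constant vectors, and $\Lambda$ acts on them by a constant matrix
$\Lambda_0$. For a Lorentz generator $\xi=\Omega x$, Eq.~(\ref{intertwine})
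gives $\Lambda\xi=\Lambda_0\Omega x+b(\Omega)$ with a constant vector
$b(\Omega)$.

Since $\Lambda\xi$ is a conformal Killing vector,
$p\cdot\Lambda_0\Omega p=0$ for all null $p$. As $\Omega$ varies, $\Omega p$
runs through all vectors orthogonal to $p$. Every null vector is thus an
eigenvector of the adjoint of $\Lambda_0$. The null cone does not lie in a
finite union of proper subspaces, so $\Lambda_0$ is a multiple $\kappa$ of
the identity. The map induced by $S-\kappa\TQ$ is therefore represented by
$t=0$ and by a tensor $Y$ of the form~(\ref{Y}). Eq.~(\ref{Bel}) now gives
Eq.~(\ref{general}), and it shows that all the stated values of the
constants occur.

The constants are determined by the induced map. If $S^{\mu\nu}$ is
covariant under proper orthochronous Lorentz transformations, then
$b^{\nu\lambda}{}_\sigma$ and $c^{\nu\lambda}$ are invariant tensors. There
is no nonzero invariant tensor of rank three and no nonzero invariant
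two-form. This proves Eq.~(\ref{unique}).

In the non-extended theory we apply the same partial derivative to
Eq.~(\ref{currents0}) with $j^\mu=S^{\mu\nu}\xi_\nu$. It gives
$S^{\mu\nu}\partial_\rho\xi_\nu\simeq0$ for all $\xi\in\mathfrak p$. Hence
$S^{\mu\nu}\approx\partial_\lambda B^{\lambda\mu\nu}$, which is the last
statement. The four-momentum of such a source is a surface term. It is not
changed by the presence of a localized Dirac field.

Finally, we return to the Lagrangian. A term $\approx0$ in $S^{\mu\nu}$ is
removed, to first order in $h_{\mu\nu}$, by a local redefinition of $A_\mu$
and $\psi$ that is linear in $h_{\mu\nu}$. Two integrations by parts turn
the contribution of $K$ into a coupling to the linearized Riemann tensor
\begin{equation}
R_{\mu\alpha\nu\beta}=\tfrac12\left(\partial_\alpha\partial_\nu h_{\mu\beta}
+\partial_\mu\partial_\beta h_{\alpha\nu}
-\partial_\alpha\partial_\beta h_{\mu\nu}
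-\partial_\mu\partial_\nu h_{\alpha\beta}\right).
\end{equation}
Up to such redefinitions and divergences, every consistent Poincar\'e
invariant coupling of the extended theory is thus given, to first order in
$h_{\mu\nu}$, by
\begin{equation}\label{final}
\mathcal L=L_{\rm QED}-\frac\kappa2\,h_{\mu\nu}\TQ^{\mu\nu}
+\frac14R_{\mu\alpha\nu\beta}K^{\mu\alpha\nu\beta}.
\end{equation}
If only translation invariance is required, the single term
$\frac12Y^{\mu\nu\lambda}\partial_\lambda h_{\mu\nu}$, with $Y$ from
Eq.~(\ref{Y}), is added. The Lagrangian found in~\cite{Javurek} is the case
$\kappa=1$, $K=0$ of Eq.~(\ref{final}).

\section{Conclusion}

For nonzero charge, the Maxwell--Dirac equations in a prescribed
gravitational field have no hidden local symmetries or conservation laws of
any order. Up to gauge transformations and trivial currents, only the
isometries and their energy-momentum currents remain. For zero mass, the
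conformal and chiral transformations are added. The interaction is
essential, since the free fields have infinitely many conserved currents.

As a consequence, $\TQ^{\mu\nu}$ is the only Poincar\'e covariant source of
a weak gravitational field in the extended theory, up to normalization and
double divergences. Translation invariance alone already makes the
four-momentum of a source proportional to that of $\TQ^{\mu\nu}$, up to
surface terms. The non-extended theory cannot be repaired by another choice
of tensor. No symmetric local tensor has the canonical four-divergence for
all potentials of a given field, and no translation invariant source carries
four-momentum. These results concern classical fields with commuting
components, and the statements about the coupling concern the first order in
$h_{\mu\nu}$.

\end{document}
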